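\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Phonon properties of KNbO$_3$- and KTaO$_3$-type crystals:\\
rigorous bounds beyond the harmonic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper and lower bounds on the exact transverse-optical $\Gamma$ frequencies are derived for a quantum cubic perovskite with a quartic potential for the off-center displacement of Nb or Ta. All phonon branches, dipolar forces and cubic anisotropy are retained. The bounds require only frozen-phonon input, do not deteriorate with the size of the crystal, and can be real when the harmonic soft mode is imaginary. For weak anharmonicity $\lambda$, self-consistent phonon theory is proved to give the squared frequencies with an error of order $\lambda^2$, up to a logarithmic factor at nonzero temperature. The largest harmonic instability that fluctuations can remove is determined to leading order. Third-order couplings are not included, and no new first-principles data are reported.
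\end{abstract}
\maketitle

\section{Introduction}

A frozen-phonon calculation gives the curvature of the total energy with the nuclei at rest. For the hard modes of a perovskite this is close to what is measured. For the soft mode even the sign may be wrong, because zero-point and thermal motion can stabilize a structure that sits on a saddle of the energy surface. One would therefore like to know what the calculated surface implies, with certainty, about the frequencies of the vibrating crystal.

Postnikov, Neumann, and Borstel \cite{pnb} obtained a harmonic soft mode of $203i$~cm$^{-1}$ in cubic KNbO$_3$. In KTaO$_3$ they found $71$ and $61i$~cm$^{-1}$ at two lattice constants, and suggested that the real behavior lies between these cases. Zhong {\em et al.} \cite{zvr} introduced a first-principles Hamiltonian with a quartic local mode, which Akbarzadeh {\em et al.} \cite{akb} simulated for KTaO$_3$ by path integrals. Ranalli {\em et al.} \cite{ran} treated the same compound in the self-consistent harmonic approximation (SCHA) \cite{hoo,bia}. Recently, this scheme has been extended to much larger cells \cite{bal} and supplemented by post-variational corrections \cite{yue}. Its variational principle bounds the free energy, but gives no error bound for a frequency.

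The rigorous results closest to this problem concern other interactions. Kargol {\em et al.} \cite{kkk} proved quantum stabilization for nonnegative, summable couplings. Brydges {\em et al.} \cite{bfs} bounded the error of low-order diagrams for ferromagnetic fields with one or two components, and Bauerschmidt and Dagallier \cite{bd} controlled the scalar ferromagnet in arbitrary external fields. Dipolar forces are neither of one sign nor absolutely summable. Bauerschmidt and Bodineau \cite{bb} allowed couplings of any sign under a condition of mean-field type, which does not aim at the true threshold. The error bounds of Katsevich and Rigollet \cite{kr} for Gaussian variational approximations grow with the number of variables.

In the present paper, the exact frequencies are enclosed between explicit bounds at one and the same lattice constant, with no sign condition on the force constants. To our knowledge, these are the first such bounds for a crystal with dipolar forces and an unstable harmonic mode. The model is defined in Sec.~\ref{model}, and the bounds are derived in Sec.~\ref{bounds}. The error of the SCHA is bounded in Sec.~\ref{scha}. In Sec.~\ref{kto}, both results are applied to an incipient ferroelectric.

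\section{Cubic perovskite: model}
\label{model}

We take a periodic supercell of $N=L^3$ cells at a fixed lattice constant, which serves as the unit of length, and set $\hbar=k_B=1$. The center-of-mass motion is discarded. Let $u$ denote the displacements of all atoms and $M$ their mass matrix. Let $\xi_{\bf R}=(Bu)_{\bf R}$ be the displacement of Nb or Ta in cell ${\bf R}$ relative to a weighted mean of the surrounding O and K atoms, with weights that respect the cubic symmetry. Ref.~\cite{pnb} identifies the off-center motion of these ions as strongly anharmonic. The potential energy is
\begin{equation}
\tfrac12\,u\cdot\Phi u+\sum_{\bf R}Q(\xi_{\bf R}),\qquad
Q(\xi)=\alpha|\xi|^4+\gamma(\xi_x^2\xi_y^2+\xi_y^2\xi_z^2+\xi_z^2\xi_x^2).
\end{equation}
The force constants $\Phi$ have the symmetry of the crystal and may be of any range. At ${\bf q}=0$ they contain no macroscopic field, as in a frozen-phonon calculation. We assume that the lattice is stable when $\xi$ is held at zero, that is, $\Phi$ is positive definite on $Bu=0$ apart from rigid translations.

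We also assume $-2\alpha<\gamma<4\alpha$, which is the interior of the range where $Q$ is convex. With $a=12\alpha$ and $b=4\alpha+2\gamma$ this means $0<b<a$, and
\begin{equation}
Q(\xi)=\frac1{12}\sum_{s=1}^7(n_s\cdot\xi)^4 .
\end{equation}
Here three of the $n_s$ are the axis vectors of length $(a-b)^{1/4}$, and the other four are $(b/4)^{1/4}(\pm1,\pm1,1)$. For a symmetric $3\times3$ matrix $X$ put
\begin{equation}
W[X]=\sum_s(n_s\cdot Xn_s)\,n_sn_s^T .
\end{equation}
The map $W$ preserves matrix inequalities, and $Q''(\xi)=W[\xi\xi^T]$. Moreover $W[1]=\lambda$, where
\[
\lambda=a+2b=20\alpha+4\gamma
\]
measures the anharmonicity. Scalars stand for multiples of the unit matrix throughout.

At temperature $T$ we use the path integral with $P$ time slices. Points are written $x=({\bf R},\tau)$ and wave vectors $k=({\bf q},\nu)$. The sum $\sum_x$ includes the weight $1/PT$, and $\sum_k$ includes $T/N$. Gradients and covariance operators refer to the scalar product $(f,f')=\sum_xf_x\cdot f'_x$. The symbol $\nu^2$ stands for $(2PT)^2\sin^2(\nu/2PT)$, and $|k|^2=q^2+\nu^2$.

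All coordinates other than $\xi$ are Gaussian and can be integrated out exactly. This leaves the weight $e^{-S}$, with
\begin{equation}
S=\tfrac12(\xi,A\xi)+\sum_xQ(\xi_x),\qquad
\xi^\dagger A(k)\xi=\min_{B({\bf q})u=\xi}u^\dagger[\nu^2M+\Phi({\bf q})]u .
\label{action}
\end{equation}
By inversion symmetry, $A(k)$ is real, symmetric and even in $k$. Estimates are made at fixed $P$. They pass to the quantum crystal, $P\to\infty$, whenever their hypotheses hold for all large $P$.

Let $G(k)$ be the exact covariance of $\xi$, so that $G({\bf q},0)$ is the static susceptibility. Cubic symmetry allows us to write
\begin{equation}
A(0)=-\kappa,\qquad G(0)^{-1}=\sigma-\kappa .
\end{equation}
The harmonic soft mode is imaginary when $\kappa>0$. The conditional law of the other coordinates, given $\xi$, does not depend on $Q$. Hence the full static susceptibility at $\Gamma$ is that of the harmonic crystal with the same $G(0)$, namely $[\Phi(0)+\sigma B^\dagger B]^{-1}$.

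The exact static TO frequencies $\Omega_n$ are defined by the curvature of the free energy, as in Ref.~\cite{bia}. Their squares are thus the optical eigenvalues of
\begin{equation}
{\cal D}(\sigma)=M^{-1/2}\,[\Phi(0)+\sigma B^\dagger B]\,M^{-1/2}.
\label{dyn}
\end{equation}
Each $\Omega_n^2$ is nondecreasing in $\sigma$, so bounds on this one number bound all three $T_{1u}$ modes. The $T_{2u}$ mode has $Bu=0$ and keeps its harmonic frequency.

\section{Cubic perovskite: bounds on the TO frequencies}
\label{bounds}

Choose any $r>0$ with $A+r>0$, and let $C=(A+r)^{-1}$. This is the propagator of a stable harmonic reference crystal. From it we form
\begin{align}
c&=\sum_kC(k),\qquad c_2=\sum_kC(k)^2,\qquad
\Pi_{st}=\sum_x[n_s\cdot C(x)n_t]^2,\nonumber\\
\Lambda(k)&=\sum_xe^{-ikx}\sum_{s,t}[n_s\cdot C(x)n_t]^3\,n_sn_t^T,\\
Y(k)&=\sum_pC(p)\,[A(p+k)-A(p)]\,C(p).\nonumber
\end{align}
The quantities $c$, $c_2$ and $\Lambda(0)$ are scalars by symmetry, and $Y(0)=0$. Finally, put
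\begin{align}
g&=2\|\Pi\|+\max_{|f|=|m|=1}
\frac{\sum_{s,t}\Pi_{st}(n_s\cdot f)^2(n_t\cdot m)^2}
{\sum_s(n_s\cdot f)^2(n_s\cdot m)^2},\label{gdef}\\
K(k)&=A(k)+\lambda c(1-\lambda c_2)-W[Y(k)]-\Lambda(k).\label{Kdef}
\end{align}
The denominator in Eq.~(\ref{gdef}) cannot vanish, since a plane contains at most three of the seven directions $n_s$.

Denote by $G_{z,h}$ the covariance for the modified action $S_{z,h}=S+\frac z2(\xi,\xi)-(h,\xi)$. The field $h$ may depend on space and imaginary time.

\medskip
\noindent{\bf (A)} {\em Suppose that $g\le1$ and that $K(k)>0$ for all $k$. Then
\begin{equation}
G_{z,h}\le(K+z)^{-1}\qquad\text{for all $h$ and all }0\le z\le r .
\label{main}
\end{equation}
Moreover $\sigma_-\le\sigma\le\sigma_+$, where
\begin{equation}
\sigma_-=\lambda c(1-\lambda c_2)-\Lambda(0),\qquad
\sigma_+=\frac\lambda3\sum_k\Tr K(k)^{-1}.
\label{sig}
\end{equation}
In particular, all $\Omega_n$ are real and $\Omega_n(\sigma_-)\le\Omega_n\le\Omega_n(\sigma_+)$.}
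\medskip

The proof has four steps. We use the index $j=(x,s)$ and write $f_j=n_s\cdot f_x$. For $l=(y,t)$ we write $C_{jl}=n_s\cdot C(x-y)n_t$, and likewise for other kernels. With $\E$ denoting the average for $S_{z,h}$, let $m_j=\E\xi_j$ and $v_j=\Var\xi_j$.

{\em Residual forces.} For any $z$ and $h$, let $H=\E S_{z,h}''$, so that
\begin{equation}
(f,Hf)=(f,(A+z)f)+\sum_jf_j^2(m_j^2+v_j).
\label{H}
\end{equation}
Write $\nabla S_{z,h}=H\xi-h+{\cal N}$, which defines the residual force
\[
(f,{\cal N})=\sum_jf_j\big(\tfrac13\xi_j^3-\xi_j\,\E\xi_j^2\big).
\]
Let $D$ be the covariance of ${\cal N}$. Integration by parts gives $\Cov(\nabla S_{z,h},F)=\E\nabla F$. Thus $\nabla S_{z,h}$ has covariance $H>0$, and it is uncorrelated with ${\cal N}$ because $\E\nabla{\cal N}=0$. It follows that $HG_{z,h}H=H+D$. Since $1-X\le(1+X)^{-1}\le1$ for $X\ge0$,
\begin{equation}
H-D\le G_{z,h}^{-1}\le H .
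\label{HD}
\end{equation}
Such force-correlation identities are known from path-integral and mode-coupling theories of phonons \cite{mor,cas}. The task is to bound their terms without knowing the exact state.

{\em Upper bound on $D$.} Set $z=r$, so that $S_{r,h}''\ge C^{-1}$. Write $|f|_C^2=(f,Cf)$. The Brascamp--Lieb inequality \cite{bl} states that $\Var F\le\E|\nabla F|_C^2$ under this condition. In particular $G_{r,h}\le C$. We need the refinement
\begin{equation}
\Var F\le|\E\nabla F|_C^2+\tfrac12\,\E|\nabla F-\E\nabla F|_C^2 ,
\label{cfm}
\end{equation}
which follows by the method of Cordero-Erausquin {\em et al.} \cite{cfm}.

To verify it, choose coordinates in which $C=1$, and let ${\cal L}=-\nabla^2+\nabla S_{r,h}\cdot\nabla$. The functions ${\cal L}\varphi$, with $\varphi$ smooth and compactly supported, are dense among square-integrable functions of zero mean \cite{cfm}. Therefore
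\[
\Var F=\sup_\varphi\big[2\,\E(\nabla F\cdot\nabla\varphi)-\E({\cal L}\varphi)^2\big].
\]
Integrating by parts, and applying the Brascamp--Lieb inequality to each component of $\nabla\varphi$, we have
\[
\E({\cal L}\varphi)^2\ge\E\|\varphi''\|_{\rm HS}^2+\E|\nabla\varphi|^2
\ge2\,\E|\nabla\varphi-\E\nabla\varphi|^2+|\E\nabla\varphi|^2 .
\]
Maximizing separately over the mean and the fluctuating part of $\nabla\varphi$ gives Eq.~(\ref{cfm}).

We apply Eq.~(\ref{cfm}) twice, and use the Schur product theorem: entrywise multiplication by a positive semidefinite matrix preserves matrix inequalities. For $F=\sum_jy_j\xi_j^2$, with arbitrary numbers $y_j$, we obtain
\[
\sum_{jl}y_jy_l\Cov(\xi_j^2,\xi_l^2)\le\sum_{jl}y_jy_l\,(4m_jC_{jl}m_l+2C_{jl}^2).
\]
For $F=(f,{\cal N})$ the mean gradient vanishes, so
\begin{align}
(f,Df)&\le\tfrac12\sum_{jl}f_jf_lC_{jl}\Cov(\xi_j^2,\xi_l^2)
\le\sum_{jl}f_jf_l\,(2m_jC_{jl}^2m_l+C_{jl}^3)\nonumber\\
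&\le2\|\Pi\|\sum_jf_j^2m_j^2+(f,\Lambda f).
\label{Dbound}
\end{align}
The last step is the Cauchy--Schwarz inequality in the positions.

{\em Lower bound on the fluctuations.} The stabilizing term in Eq.~(\ref{H}) is $\sum_jf_j^2v_j$. A strong field can suppress $v_j$, so no useful bound holds site by site. It does so only by producing large displacements $m$, however, and these stiffen the crystal themselves. The following choice of trial vectors balances the two effects.

By $G_{r,h}\ge H^{-1}$, every vector $\psi$ satisfies
\[
f_j^2v_j\ge2f_j\psi_j-(\psi,H\psi).
\]
For $j=(x,s)$ we take
\[
\psi^{(j)}_y=C(y-x)\,n_s\,(n_s\cdot f_y)
\]
and sum over $j$. The linear terms add up to $2\lambda c\,(f,f)$. In the quadratic terms we use $H\le C^{-1}+\lambda c+W[mm^T]$, which follows from $G_{r,h}\le C$. The part containing $m$ contributes exactly
\[
\sum_y\sum_{s,t}\Pi_{st}\,(n_s\cdot f_y)^2(n_t\cdot m_y)^2 .
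\]
The rest is translation invariant. After Fourier transformation it is the quadratic form in $f$ with kernel
\[
W\Big[\sum_pC(p)\,\{C(p+k)^{-1}+\lambda c\}\,C(p)\Big]
=\lambda c+W[Y(k)]+\lambda^2cc_2 .
\]
Inserting these results and Eq.~(\ref{Dbound}) into Eqs.~(\ref{H}) and (\ref{HD}), we find
\[
(f,G_{r,h}^{-1}f)\ge(f,(K+r)f)+(1-g)\sum_jf_j^2m_j^2 .
\]
For $g\le1$ the last term can be dropped. This proves Eq.~(\ref{main}) at $z=r$, for every field.

{\em Removal of the added stiffness.} Here we use the Gaussian decomposition of Ref.~\cite{bb}. Let $d=r-z>0$, draw $\xi$ from $e^{-S_{z,h}}$, and put
\begin{equation}
\eta=h+d\,\xi+\sqrt d\,Z,
\label{eta}
\end{equation}
where $Z$ is an independent standard Gaussian vector. Given $\eta$, the action of $\xi$ is $S_{r,\eta}$. The action of $\eta$ itself is
\[
\frac{(\eta-h,\eta-h)}{2d}-\ln\int e^{-S_{r,\eta}}d\xi .
\]
Its Hessian is $d^{-1}-G_{r,\eta}\ge d^{-1}-(K+r)^{-1}$, which is positive because $K+z>0$. The Brascamp--Lieb inequality now gives
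\[
d+d^2G_{z,h}=\Cov\eta\le\big[d^{-1}-(K+r)^{-1}\big]^{-1}=d+d^2(K+z)^{-1},
\]
and Eq.~(\ref{main}) follows.

At $z=h=0$ we have $m=0$ and $H=A+\lambda v$, where $v=\frac13\sum_k\Tr G(k)$ is the exact mean-square displacement per component. Thus $K\le G^{-1}\le A+\lambda v$ and $\lambda v\le\sigma_+$. Setting $k=0$ completes the proof of (A).

The bounds also locate the spectral lines. Let $e$ be a unit eigenvector of ${\cal D}(\sigma_+)$ with eigenvalue $\Omega^2$. At $\nu\ne0$, write the quantum susceptibility of this normal coordinate as $\int d\pi(\omega)/(\omega^2+\nu^2)$. The standard sum rules read
\[
\int d\pi=1,\qquad\int\omega^2d\pi=e\cdot{\cal D}(\lambda v)e\le\Omega^2,\qquad
\int\omega^{-2}d\pi\le e\cdot{\cal D}(\sigma)^{-1}e .
\]
Hence
\begin{equation}
\int\Big(\frac\omega\Omega-\frac\Omega\omega\Big)^2d\pi(\omega)
\le\Omega^2\,e\cdot{\cal D}(\sigma_-)^{-1}e-1 .
\label{line}
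\end{equation}
For the soft mode the right side is at most $\Omega_1(\sigma_+)^2/\Omega_1(\sigma_-)^2-1$. When the bounds are close, almost all of the spectral weight lies near the static frequency.

A case that can be evaluated by hand shows that the hypotheses allow substantial anharmonicity. Take $\gamma=0$ and a single isotropic branch,
\[
A=\nu^2+\epsilon({\bf q})-\kappa,\qquad
\epsilon=2\sum_i(1-\cos q_i),\qquad r=\kappa+\tfrac12 .
\]
Then $C(x)$ is scalar, $\Pi_{st}=c_2(n_s\cdot n_t)^2$, and $W[ff^T]=\frac\lambda5(|f|^2+2ff^T)$. This gives
\[
g=\tfrac{17}5\lambda c_2,\qquad
\Lambda(k)\le\tfrac35\lambda^2cc_2,\qquad
Y(k)\le c_2(\nu^2+\epsilon),
\]
and therefore $K\ge(1-\lambda c_2)(\nu^2+\epsilon)+\lambda c(1-\frac85\lambda c_2)-\kappa$.

Let $L\to\infty$ and then $T\to0$. The zone averages are $\overline\epsilon=6$ and $\overline{\epsilon^{-1}}=0.25273\ldots$ \cite{wat}. Jensen's inequality and the estimate $(\epsilon+\frac12)^{-3/2}\le(\frac23)^{3/2}/\epsilon$ yield
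\[
c=\tfrac12\overline{(\epsilon+\tfrac12)^{-1/2}}\ge0.196,\qquad
c_2=\tfrac14\overline{(\epsilon+\tfrac12)^{-3/2}}\le0.035,\qquad
\tfrac12\overline{\epsilon^{-1/2}}\le0.252 .
\]
Consequently
\begin{equation}
0.196\,\lambda\,(1-0.056\lambda)\le\sigma\le\frac{0.252\,\lambda}{1-0.035\lambda}
\label{example}
\end{equation}
for $\lambda\le8$, provided that $\kappa\ge0$ is smaller than the left side. Some values of $\Omega_1=\sqrt{\sigma-\kappa}$ are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{Harmonic soft-mode frequency and bounds on the exact one, from Eq.~(\ref{example}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\lambda$&$\kappa$&Harmonic&Lower bound&Upper bound\\ \hline
1&0.1&$0.32i$&0.29&0.41\\
2&0.2&$0.45i$&0.38&0.59\\
4&0.4&$0.63i$&0.45&0.88
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Cubic perovskite: self-consistent phonons}
\label{scha}

In the SCHA, $\sigma$ is replaced by the solution of
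\begin{equation}
w=J(w),\qquad J(w)=\frac\lambda3\sum_k\Tr[A(k)+w]^{-1},\qquad A+w>0 .
\end{equation}
In a finite supercell $J$ decreases from infinity to zero, so the solution exists and is unique. The averaged third-order vertex vanishes in the present model. The full SCHA free-energy Hessian of Refs.~\cite{bia,bal} is therefore ${\cal D}(w)$.

\medskip
\noindent{\bf (B)} {\em Suppose that $g\le1$ and $K\ge\rho>0$. Choose $0<z\le r$ with $A+z>0$, and let $\Lambda'$ be $\Lambda$ evaluated with $C'=(A+z)^{-1}$. Put
\[
\Delta=4(1+z/\rho)^3\max_k\|\Lambda'(k)\| .
\]
Then, for every $k$,
\begin{equation}
A(k)+w-\Delta\le G(k)^{-1}\le A(k)+w+\Delta .
\label{B}
\end{equation}
In particular $|\sigma-w|\le\Delta$.}
\medskip

To prove this, draw $\xi$ from the physical weight $e^{-S}$ and put $\eta=z\xi+\sqrt z\,Z$. Given $\eta$, the action is $S_{z,\eta}$, whose averages we mark by the subscript $\eta$. By (A), $G_{z,\eta}\le(\rho+z)^{-1}$. The action of $\eta$ thus has Hessian at least $\rho/[z(\rho+z)]$. Furthermore,
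\[
|\nabla_\eta\E_\eta F|^2=|\Cov_\eta(F,\xi)|^2\le\frac{\Var_\eta F}{\rho+z}.
\]
The Brascamp--Lieb inequality for $\eta$ gives $\Var(\E_\eta F)\le(z/\rho)\,\E\Var_\eta F$. We add $\E\Var_\eta F$ and apply the same inequality to $S_{z,\eta}$. With $\theta=1+z/\rho$, the result is
\begin{equation}
\Var F\le\theta\,\E|\nabla F|_{C'}^2 ,
\label{poinc}
\end{equation}
although $S$ itself need not be convex.

Now $m=0$. Applying Eq.~(\ref{poinc}) in turn to linear functions, to $\sum_jy_j\xi_j^2$, and to $(f,{\cal N})$ gives the matrix inequalities
\[
G\le\theta C',\qquad
\big[\Cov(\xi_j^2,\xi_l^2)\big]\le4\theta^2\big[(C'_{jl})^2\big],\qquad
D\le4\theta^3\Lambda'\le\Delta .
\]
Eq.~(\ref{HD}) becomes $A+\lambda v-\Delta\le G^{-1}\le A+\lambda v$.

The upper inequality implies $\lambda v\ge J(\lambda v)$, and hence $\lambda v\ge w$. If $\lambda v-\Delta$ exceeded $w$, the lower inequality would give $\lambda v\le J(\lambda v-\Delta)<J(w)=w$, a contradiction. Thus $w\le\lambda v\le w+\Delta$, and (B) follows. The argument also shows that $w\pm\Delta$ may replace $\sigma_\pm$ in Eq.~(\ref{line}) when $w-\Delta>\kappa$.

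An error of second order in $\lambda$ is unavoidable in the SCHA. For a classical oscillator with action $\xi^2/2+\lambda\xi^4/12$, the exact inverse variance is $1+\lambda-\frac53\lambda^2+\ldots$, whereas the SCHA gives $1+\lambda-\lambda^2+\ldots$.

\section{KT\lowercase{a}O$_3$ and the ferroelectric threshold}
\label{kto}

Ref.~\cite{pnb} gives $61i$~cm$^{-1}$ for KTaO$_3$ at the experimental volume and quotes a measured low-temperature frequency of 25~cm$^{-1}$. If $\xi$ is chosen as the projection on the soft eigenvector, $\Omega_1^2$ is proportional to $\sigma-\kappa$. In the present model these numbers then correspond to $\kappa/\sigma=61^2/(61^2+25^2)\approx0.86$. The relevant regime is thus one where the instability is as large as the anharmonic correction. An expansion about the harmonic crystal cannot be used there.

To describe it, let $\Phi=\Phi_0-\kappa B^\dagger B$, so that $A=A_0-\kappa$. The fixed matrix $\Phi_0({\bf q})$ is bounded and continuous for ${\bf q}\ne0$, which allows the direction-dependent dipolar term at $\Gamma$. We assume $A_0(0)=0$ and $A_0({\bf q},0)\ge{\rm const}\times q^2$ with a positive constant. In other words, the instability sets in at the zone center. Eq.~(\ref{action}) then implies that $A_0$ is continuous for ${\bf q}\ne0$ and that
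\begin{equation}
a_1|k|^2\le A_0(k)\le a_2(1+\nu^2)
\label{A0}
\end{equation}
with $a_1,a_2>0$. The mean-square displacement of the infinite harmonic quantum crystal at $\kappa=0$,
\begin{equation}
c_0(T)=\frac T3\sum_\nu\int\frac{d^3q}{(2\pi)^3}\Tr A_0(k)^{-1},
\end{equation}
is finite. It increases with $T$ from its zero-point value $c_0(0)>0$.

\medskip
\noindent{\bf (C)} {\em Fix $\Phi_0$, $B$, $M$, $\gamma/\alpha$, $T_0$ and $\delta>0$. For sufficiently small $\lambda$ and $0<T\le T_0$, the quantum crystal has the following properties for all sufficiently large $L$.

(i) If $0\le\kappa\le\lambda[c_0(T)-\delta]$, then $G(k)\le2/(\delta\lambda)$ for all $k$, and
\begin{equation}
|\sigma-w|\le{\rm const}\times\lambda^2[1+T\ln(1/\lambda)]^2,\qquad
\sigma=\lambda c_0(T)+o(\lambda).
\label{C}
\end{equation}

(ii) If $\lambda c_0(T)\le\kappa\le\lambda/\delta$, then $\|G({\bf q},0)\|\ge{\rm const}\times\lambda^{-11/10}$ for some ${\bf q}$ with $q\le\lambda^{2/5}$.

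The constants are positive. They and the $o(\lambda)$ term are uniform in $T$, $\kappa$ and $L$.}
\medskip

We begin with an estimate of $\Lambda$ for $C=(A_0+\mu)^{-1}$, where $0<\mu\le\frac12$. In Fourier space $\Lambda$ is a triple convolution. Young's inequality $\|f*f*f\|_\infty\le\|f\|_{3/2}^3$, together with $\sum_s|n_s|^4=3\lambda$, gives for large $L$
\begin{equation}
\|\Lambda(k)\|\le9\lambda^2\Big[\sum_p(\mu+a_1|p|^2)^{-3/2}\Big]^2
\le{\rm const}\times\lambda^2[1+T\ln(1/\mu)]^2 .
\label{sunset}
\end{equation}
The logarithm comes from the zero Matsubara frequency. The sum over the other frequencies is bounded by a convergent four-dimensional integral.

For (i), let $0<\delta'\le\delta/2$ and use (A) with $r=\kappa+\mu$. We have
\[
\|A_0^{-1}-(A_0+\mu)^{-1}\|\le\frac{\mu}{a_1|k|^2(a_1|k|^2+\mu)},
\]
and the sum of the right side over $k$ in the infinite crystal tends to zero with $\mu$, uniformly for $T\le T_0$. We can therefore fix $\mu$, independently of $\lambda$, so that $c\ge c_0-\delta'/3$ for large $L$ and $P$. At this fixed $\mu$ we have $c_2=O(1)$, $g=O(\lambda)$ and $\Lambda=O(\lambda^2)$.

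It remains to estimate $Y$. By Eq.~(\ref{A0}), $Y(k)\le{\rm const}\times(1+\nu^2)$. For $|k|\le1$, its summand is bounded by ${\rm const}/(1+\nu_p^2)$, where $\nu_p$ is the frequency of $p$. The terms with small spatial wave vector or large frequency thus contribute arbitrarily little. On the remaining compact set $A_0$ is uniformly continuous. Hence $Y(k)\le\delta'/3$ for $|k|$ below a fixed radius, and
\[
Y(k)\le\delta'/3+b'|k|^2
\]
for all $k$, with $b'$ independent of $\lambda$, $T$, $P$ and large $L$.

For small $\lambda$ the term $\lambda b'|k|^2$ is absorbed by $A_0$, and the terms of order $\lambda^2$ are below $\lambda\delta'/3$. We conclude that $g\le1$ and
\[
K\ge\lambda(c_0-\delta')-\kappa\ge\delta\lambda/2 .
\]
Thus (A) applies, bounds $G$ as stated, and gives $\sigma\ge\lambda(c_0-\delta')$.

Next apply (B) with $\rho=\delta\lambda/2$ and $z=\kappa+\lambda$. The ratio $z/\rho$ is bounded, so Eq.~(\ref{sunset}) with $\mu=\lambda$ gives the first part of Eq.~(\ref{C}). Finally, $w_1=\lambda(c_0+\delta')$ satisfies $w_1>\kappa$ and $J(w_1)<w_1$ for large $L$. Hence $w<w_1$. Since $\delta'$ is arbitrary, (i) is proved.

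For (ii), suppose that $G({\bf q},0)\le\lambda^{-11/10}$ for all $q\le k_0=\lambda^{2/5}$, since otherwise there is nothing to prove. The spectral representation gives $G({\bf q},\nu)\le G({\bf q},0)$. For large $P$ we therefore have $G(k)\le2\lambda^{-11/10}$ at the finitely many points with $|k|\le k_0$.

Use Eq.~(\ref{eta}) with $z=h=0$ and $d=r=\kappa+\lambda$. Let $m=\E_\eta\xi$, and let $G^m(k)$ be its covariance. From $G=\E G_{r,\eta}+G^m$ we obtain
\begin{equation}
G^m\le G,\qquad v\le c+\tfrac13\sum_k\Tr G^m(k),
\label{split}
\end{equation}
where $c$ now refers to $C=(A_0+\lambda)^{-1}$. For large $L$ and $P$, $c\le c_0+\lambda$.

The identity $\E_\eta\nabla S_{r,\eta}=0$, multiplied by $m$, reads
\[
(m,(A_0+\lambda)m)=(m,\eta)-\tfrac13\sum_jm_j\,\E_\eta\xi_j^3 .
\]
Put $\zeta=\xi-m$ and $v_j=\E_\eta\zeta_j^2$. Eq.~(\ref{cfm}) gives $\E_\eta\zeta_j^4\le3C_{jj}^2$, so
\[
m_j\,\E_\eta\xi_j^3\ge3m_j^2v_j-|m_j|\,(v_j\,\E_\eta\zeta_j^4)^{1/2}\ge-\tfrac14C_{jj}^2 .
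\]
We average over $\eta$, using $\E(m,\eta)=\E(\xi,\eta)=r\,\E(\xi,\xi)$, and divide by the space-time volume:
\[
a_1\sum_k|k|^2\Tr G^m(k)\le3rv+\tfrac14\lambda c^2 .
\]

Since $r=O(\lambda)$, the modes with $|k|>k_0$ contribute $O(\lambda^{1/5})(1+v)$ to Eq.~(\ref{split}). The other modes have total weight $O(k_0^3)$ and contribute $O(\lambda^{1/10})$. Hence $v\le c_0+O(\lambda^{1/10})$, and
\[
G(0)^{-1}\le\lambda v-\kappa\le O(\lambda^{11/10}).
\]
This proves (ii).

The two parts place the threshold at $\kappa=\lambda c_0(T)$ to leading order. Below it, the squared soft-mode frequency is of order $\lambda$, and Eq.~(\ref{line}) shows that the relative width of the line vanishes as $\lambda\to0$. At and above it, some long-wavelength mode has a stiffness that is negligible on the scale $\lambda$. In particular, for $\kappa\le\lambda[c_0(0)-\delta]$ zero-point motion keeps the susceptibility bounded down to $T=0$.

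The leading term $\lambda c_0(T)-\kappa$ has long been used in the theory of quantum paraelectrics \cite{rec}. What (C) adds is a proof for dipolar, anisotropic crystals, together with the error bound. Part (ii) establishes softening and is not a proof of ferroelectric long-range order.

\section{Summary}

For a cubic perovskite with general harmonic forces and a convex local quartic term, the exact static TO frequencies have been bounded from both sides by harmonic Brillouin-zone sums. The bounds cover an imaginary frozen-phonon soft mode and also constrain the spectral lines. For weak anharmonicity and a fixed relative distance from the threshold, the SCHA gives the squared frequencies with an error $O(\lambda^2)$ in the ground state. At nonzero temperature the bound acquires a squared logarithm. The threshold itself has been identified to leading order from both sides.

These are exact statements about the model, and they fall short of new numerical predictions for the two compounds. The hypotheses of (A) have not been evaluated with first-principles force constants, and the tetragonal phase has not been treated. Intersite anharmonicity and third-order couplings, including electrostriction, are omitted. Ranalli {\em et al.} \cite{ran} find the third-order correction to be appreciable in KTaO$_3$, so bounds for the real material will have to include it.

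\end{document}
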